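\documentclass[11pt]{amsart}
\usepackage[hmarginratio={1:1}]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand\N{\mathbb{N}}
\newcommand\cN{\mathcal{N}}
\newcommand\cD{\mathcal{D}}
\newcommand\cE{\mathcal{E}}
\newcommand\cF{\mathcal{F}}
\newcommand\cS{\mathcal{S}}
\newcommand\bB{\mathbf{B}}
\newcommand\fD{\mathfrak{D}}
\newcommand\pow{\mathcal{P}}
\newcommand\Set{\mathbf{Set}}
\newcommand\HOA{\mathsf{HOA}}
\newcommand\HOAc{\mathsf{HOA}^{\mathrm{c}}}
\newcommand\BM{\mathsf{BM}}
\newcommand\inc{\mathrm{inc}}
\newcommand\Bor{\mathrm{Bor}}
\newcommand\Ku{\mathrm{K}}
\newcommand\nn{{\neg\neg}}
\newcommand\Sub{\operatorname{Sub}}
\newcommand\Par{\operatorname{Par}}
\newcommand\wh[1]{\widehat{#1}}
\newcommand\wt[1]{\widetilde{#1}}
\newcommand\abs[1]{\lvert#1\rvert}
\newcommand\ax[1]{\textup{(#1)}}
\newcommand\defword[1]{\textbf{#1}}

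\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rmk}[defn]{Remark}
\theoremstyle{plain}
\newtheorem{propn}[defn]{Proposition}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand\themainthm{\Alph{mainthm}}

\title{A complete axiomatization of the Borel topos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Helfer, Lutz and Shinko constructed a topos in which the Kuroda translation of a third-order sentence holds exactly when the Borel interpretation of that sentence is true, and they asked for axioms characterizing its theory.
We give such axioms.
Relative to classical mathematics, they are sound and complete for all sentences of higher-order arithmetic, whether or not these are Kuroda translations.
We also show that the Kuroda translation can be omitted for sentences with prefix \( \exists^*\forall^*\exists^* \), and that no topos allows this for the prefix \( \forall^*\exists^*\forall^* \).
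\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Borel mathematics asks which constructions remain possible when all sets and maps are required to be Borel.
Helfer, Lutz and Shinko \cite{HLS} have proposed a universe for it: the \emph{Borel topos} \( \cE \) of sheaves on standard Borel spaces, where the covers are the countable jointly surjective families.
Their main theorem \cite[Theorem~A]{HLS} concerns sentences \( \varphi \) of third-order arithmetic.
It says that \( \varphi \) is true with its third-order variables ranging over Borel maps if and only if a double-negation translation of it, the Kuroda translation \( \varphi^\Ku \), holds in \( \cE \).

This describes only a part of the theory of \( \cE \), since a Kuroda translation sees nothing but global elements.
For instance, the same theorem holds for the topos \( \cE^\inc \), in which the covers are countable Borel partitions, although the two topoi have different theories.
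Two questions remain.
\begin{enumerate}[1.]
\item Is there a list of axioms from which \emph{every} sentence true in \( \cE \) follows?
\item When can the Kuroda translation be omitted, and could a different topos do better?
\end{enumerate}
The first is the second question in the introduction of \cite{HLS}, where it is left open.
We answer both.

Since the theory of \( \cE \) contains true arithmetic, no effective list of axioms can be complete outright.
The most one can ask for is completeness \emph{relative to classical mathematics}: the axioms should prove a sentence whenever classical mathematics proves that it holds in \( \cE \).
This is what we obtain.

\subsection{Main results}\label{subsec:main}
Let \( \HOA \) be intuitionistic higher-order arithmetic, and let \( \HOAc \) be its extension by excluded middle and countable choice.
Write \( C = 2^\N \).
A subset \( L \) of \( A \) is \defword{dense} if \( \forall x{:}A.\ \nn(x \in L) \).
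We call \( L \) \defword{thin} if every map from \( C \) to \( L \) is constant on the pieces of a countable partition:
\[
  \forall f{:}L^C\ \exists \nu{:}\N^C\ \forall t,t'.\ \nu(t) = \nu(t') \to f(t) = f(t').
\]
The theory \( \BM \) (``Borel mathematics'') extends \( \HOA \) by the following axioms, in which \( A \) is an arbitrary type.
\begin{enumerate}[leftmargin=4.5em]
\item[\ax{Myo}] A subset of \( C \) is decidable if and only if it is Borel.
\item[\ax{CC}] For \( R \subset \N \times A \): if \( \forall n \exists x\, R(n,x) \), then there is \( f \colon \N \to A \) with \( \forall n\, R(n,f(n)) \).
\item[\ax{MP}] For decidable \( B \subset C \): if \( \nn \exists t\,(t \in B) \), then \( \exists t\,(t \in B) \).
\item[\ax{LC}] For \( R \subset C \times A \): if \( \forall t \exists x\, R(t,x) \), then there are a surjection \( p \colon C \to C \) and a map \( f \colon C \to A \) with \( \forall t\, R(p(t),f(t)) \).
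\item[\ax{DNS}] For \( P \subset \N \): if \( \forall n\, \nn (n \in P) \), then \( \nn \forall n\,(n \in P) \).
\item[\ax{Test}] For \( Y,Z \subset A \): if every \( f \colon C \to Y \) satisfies \( \nn \forall t\,(f(t) \in Z) \), then \( \nn(Y \subset Z) \).
\item[\ax{Thin}] \( A \) has a thin dense subset.
\item[\ax{Dec}] \( \varphi \vee \neg\varphi \), for each \emph{sentence} \( \varphi \).
\end{enumerate}
The first axiom is the Borel myopia of \cite[Theorem~B]{HLS}.
The next four are countable choice, a Markov principle for Cantor space, local choice, and double-negation shift.
The axiom \ax{Test} says that inclusions can be tested on families parametrized by Cantor space.

For a sentence \( \varphi \), let \( \varphi^\cE \) be the sentence ``\( \varphi \) holds in \( \cE \)''.
For a sentence \( \psi \), let \( \psi^\nn \) be its usual interpretation in double-negation sheaves, which is how a statement of classical mathematics is expressed in \( \HOA \).

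\begin{mainthm}[see Theorem~\ref{thm:completeness}]\label{thm:A}
  For every sentence \( \varphi \) and every set \( \Sigma \) of sentences of higher-order arithmetic,
  \[
    \BM + \Sigma^\nn \vdash \varphi
    \quad\text{if and only if}\quad
    \HOAc + \Sigma \vdash \varphi^\cE.
  \]
  In particular, \( \varphi \) holds in \( \cE \) if and only if \( \BM \vdash \psi^\nn \to \varphi \) for some classically true sentence \( \psi \).
\end{mainthm}

In the language of \cite[Theorem~A]{HLS} we can say more.
A third-order sentence is \( \Sigma_3 \) (resp.\ \( \Pi_3 \)) if it consists of a prefix \( \exists^*\forall^*\exists^* \) (resp.\ \( \forall^*\exists^*\forall^* \)) of quantifiers of arbitrary sorts, followed by an arithmetical formula.

\begin{mainthm}[see \S\ref{sec:third-order}]\label{thm:B}
  There is a single theorem \( \sigma \) of \( \BM \) such that the following hold for every sentence \( \varphi \) of third-order arithmetic.
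  \begin{enumerate}[(i)]
  \item The Borel interpretation of \( \varphi \) is provable in \( \HOAc \) if and only if \( \BM \vdash \varphi^\Ku \).
  \item \( \varphi \) holds in \( \cE \) if and only if it follows in \( \HOA \) from \( \sigma \), \ax{Dec}, and the Kuroda translation of a third-order sentence whose Borel interpretation is true.
  \item If \( \varphi \) is \( \Sigma_3 \), then its Borel interpretation is true if and only if \( \varphi \) itself holds in \( \cE \).
  \end{enumerate}
  Part \textup{(iii)} is optimal among all topoi: there is a \( \Pi_3 \) sentence whose Borel interpretation is true and which is refutable in \( \HOA \).
\end{mainthm}

\subsection{Further results}
The proofs also give the following.
\begin{itemize}
\item Up to equivalence, \( \cE \) is the only non-degenerate Grothendieck topos in which every non-initial object has a global element and the axioms hold for every object \( A \) (Corollary~\ref{cor:unique}).
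\item Theorem~\ref{thm:A} holds for \( \cE^\inc \) if \ax{MP} and \ax{LC} are replaced by the axiom of choice for families indexed by \( C \).
  Markov's principle for \( \N \), which \cite[\S3.3]{HLS} suspects to fail in \( \cE^\inc \), holds there (Remark~\ref{rmk:lpo}).
\item None of \ax{MP}, \ax{Test} and \ax{Dec} can be dropped from Theorem~\ref{thm:A} (Appendix~\ref{sec:independence}).
  We have not determined whether \ax{Thin} can be.
\end{itemize}

Several ingredients have precedents.
Our first four axioms are modelled on those which Cherubini, Coquand, Geerligs and Moeneclaey \cite{CCGM} give for light condensed sets and conjecture to be complete; by Appendix~\ref{sec:independence}, our first four do not suffice for \( \cE \).
Topoi in which non-initial objects have points, and in which each object has a discrete subobject containing all its points, were studied by McLarty \cite{McL} and Menni \cite{Men}.
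Awodey and Birkedal \cite{AB} axiomatized the topoi which are local over a subtopos of sheaves.
The axiom \ax{Thin} is a variant of those discreteness conditions that can be stated in the internal language, and the argument of \S\ref{subsec:recognition} has the shape of the proof of Giraud's theorem.
Finally, Theorem~\ref{thm:B}(ii) is an analogue of the elimination of choice sequences of Kreisel and Troelstra \cite{KT}, whose relation to sheaf semantics is explained in \cite{Fou,HM}.

\subsection{Statement on AI usage}
This paper was written by an AI system.

\section{Preliminaries}
Our references are \cite{LS,MM} for topoi and their logic, and \cite{Kec} for descriptive set theory.
``Topos'' means elementary topos with natural numbers object, and ``countable'' includes finite.

\subsection{Higher-order arithmetic}
We take \( \HOA \) to be the pure type theory of \cite[Part~II]{LS}, with types built from \( 1 \), \( \N \) and \( \Omega \) by products and power types.
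We also use definable subsets of types, such as \( 2 \) and \( B^A \), as types.
A \defword{basic open} is a set \( \{t \in C \mid \forall i<n.\ t(i) = s(i)\} \) with \( n \in \N \) and \( s \in C \).
As in \cite[\S4.3]{HLS}, the \defword{Borel sets} form the least subset of \( \pow(C) \) which contains the basic opens and is closed under complements and under \( \N \)-indexed unions and intersections.

For a topos \( \cF \), the double-negation sheaves form a Boolean topos \( \cF_\nn \).
Sheafification and the power objects of \( \cF_\nn \) are definable in the internal language of \( \cF \), uniformly in \( \cF \) \cite[Chapter~V]{MM}.
Thus to each sentence \( \psi \) there corresponds a sentence \( \psi^\nn \) whose truth value in any \( \cF \) is the truth value of \( \psi \) in \( \cF_\nn \).

A formula or subobject \( \chi \) is \defword{stable} if \( \nn\chi \) implies \( \chi \).
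Negations, decidable formulas and the sentences \( \psi^\nn \) are stable.
If \( \chi \) is stable, so are \( \theta \to \chi \) and \( \forall x\,\chi \).

\subsection{Henkin topoi}
A \defword{point} of an object \( X \) is a morphism \( 1 \to X \).

\begin{defn}
  A \defword{Henkin topos} is a non-degenerate topos in which every non-initial object has a point.
  A \defword{Henkin model} of one of our theories is a Henkin topos satisfying its axioms, where in the schemas indexed by a type \( A \) we let \( A \) be any object.
\end{defn}

\begin{lem}\label{lem:points}
  Let \( \cF \) be a Henkin topos.
  \begin{enumerate}[(a)]
  \item \( \cF \) is two-valued.
    For formulas with points as parameters, truth in \( \cF \) commutes with the propositional connectives, and \( \cF \vDash \exists x\,\chi(x) \) iff \( \cF \vDash \chi(a) \) for some point \( a \).
  \item A subobject \( Y \) is contained in a stable subobject \( Z \) iff every point of \( Y \) lies in \( Z \).
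    In particular, for stable \( \chi \), we have \( \cF \vDash \forall x\,\chi(x) \) iff \( \cF \vDash \chi(a) \) for all points \( a \); and a subobject is dense iff it contains all points.
  \item \ax{Test} holds for an object \( A \) iff, for all subobjects \( Y,Z \) of \( A \), we have \( Y \le Z \) whenever every morphism \( C \to A \) factoring through \( Y \) factors through \( Z \).
  \end{enumerate}
\end{lem}
\begin{proof}
  A subterminal object with a point is terminal, and \( \{x \mid \chi(x)\} \) is either initial or has a point.
  This gives (a).
  If all points of \( Y \) lie in \( Z \), then \( Y \wedge \neg Z \) has no points, so it is initial and \( Y \le \nn Z \).
  This gives (b).
  For (c), apply (b) to the quantifiers over \( Y \), \( Z \) and \( f \), each of which governs a stable formula, and then apply (a).
\end{proof}

A Boolean Henkin topos is the same as a well-pointed topos.
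In it every formula is stable, so all quantifiers can be read as ranging over points.

The following is a variant of the completeness theorem in \cite[Part~II]{LS}.

\begin{lem}\label{lem:henkin}
  If a sentence \( \varphi \) holds in all Henkin models of a theory \( T \supset \HOA \), then \( T \vdash \nn\varphi \).
\end{lem}
\begin{proof}
  Otherwise \( T + \neg\varphi \) is consistent.
  Add infinitely many constants of each type, and enumerate the sentences of the enlarged language.
  At step \( n \), add the \( n \)th sentence if this preserves consistency; if not, its negation is already provable.
  Whenever a sentence \( \exists x\,\chi(x) \) is added, add also \( \chi(c) \) for an unused constant \( c \).
  Let \( \cF \) be the topos generated by the resulting theory \cite[Part~II]{LS}.
  Its objects have the form \( \{x{:}A \mid \chi(x)\} \), and a sentence holds in it iff it is provable.
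  Such an object is initial if \( \neg\exists x\,\chi \) is provable, and otherwise has a point.
  So \( \cF \) is a Henkin topos satisfying \( T + \neg\varphi \).

  Every object of \( \cF \) is a subobject of a type, and each of our schemas passes from \( A \) to its subobjects \( X \).
  (For \ax{Thin}, replace \( L \) by \( L \cap X \).)
  Hence \( \cF \) is a Henkin model of \( T \), a contradiction.
\end{proof}

For a Henkin topos \( \cF \), we write \( X \mapsto \abs{X} \) for the sheafification functor \( \cF \to \cF_\nn \).
It preserves finite limits, finite colimits and the natural numbers object.
Moreover \( Y \mapsto \abs{Y} \) is a bijection from the stable subobjects of \( X \) to the subobjects of \( \abs{X} \) in \( \cF_\nn \) \cite[Chapter~V]{MM}.

\begin{lem}\label{lem:underlying}
  The unit \( X \to \abs{X} \) is bijective on points, and \( \cF_\nn \) is well-pointed.
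\end{lem}
\begin{proof}
  The initial object is a \( \nn \)-sheaf, so \( \cF_\nn \) is non-degenerate, and an object whose sheafification is terminal has a point.
  Applied to the fibre of the unit over a point of \( \abs{X} \), this gives surjectivity.
  Applied to the equalizer of two points with the same image, it gives injectivity.
  Finally, \( \cF_\nn \) is Boolean and its non-initial objects have points.
\end{proof}

We may therefore treat \( \cS = \cF_\nn \) as a classical universe of sets, in which \( \abs{X} \) is the set of points of \( X \) and \( \abs{Y^X} \) is the set of morphisms \( X \to Y \).
Evaluation and composition are functions of \( \cS \).
For any formula \( \chi \), the points \( a \) with \( \cF \vDash \chi(a) \) form a set of \( \cS \), namely \( \abs{\{x \mid \chi(x)\}} \).
The universe \( \cS \) may be non-standard.
When working over it, we always understand ``set'', ``sequence'', ``countable'' and ``Borel'' in its sense.

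\subsection{The Borel topoi over a base}\label{subsec:base}
Let \( \cS \) be a Henkin model of \( \HOAc \), for example \( \Set \).
We reason inside \( \cS \).
Let \( \bB \) be the category of Borel subsets of \( C \) and Borel maps.
By the usual explicit codings, we regard \( \N \), \( \cN = \N^\N \), and countable products and disjoint unions of objects of \( \bB \) as objects of \( \bB \).
Every non-empty object is a retract of \( C \).
We need Suslin's theorem \cite[Theorem~14.11]{Kec}, whose standard proof uses only countable choice, in the following form:
\begin{equation}\label{eq:suslin}
  \text{if \( p \colon V \to U \) is a Borel surjection, \( B \subset U \), and \( p^{-1}(B) \) is Borel, then so is \( B \).}
\end{equation}

Let \( \cD \) stand for \( \cE \) or \( \cE^\inc \).
A \defword{covering map} is a Borel surjection in the first case, and a Borel map with a Borel section in the second.
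A sieve on \( U \) covers if it contains a countable family \( (V_n \to U)_n \) for which \( \coprod_n V_n \to U \) is a covering map.
Let \( \cD(\cS) \) be the topos of sheaves on this site in \( \cS \).
For \( \cS = \Set \) we recover the two topoi of \cite[\S3]{HLS}.

Each covering family is a partition followed by a covering map.
Thus a presheaf \( X \) is a sheaf iff
\begin{enumerate}[(S1)]
\item \( X(U) \to \prod_n X(U_n) \) is bijective for each countable Borel partition \( (U_n) \) of \( U \), and
\item \( X(U) \to X(V) \rightrightarrows X(V \times_U V) \) is an equalizer for each covering map \( V \to U \).
\end{enumerate}
We write \( \wh U \) for the presheaf represented by \( U \), and \( \Vdash \) for Kripke--Joyal forcing.
For a set \( I \), let \( \Delta I(U) \) be the set of functions \( U \to I \) with countable range and Borel fibres.
By \eqref{eq:suslin}, \( \wh U \) and \( \Delta I \) are sheaves.
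By (S1), \( \Delta I \) is the coproduct of \( I \) copies of \( 1 \).
Hence \( \Delta\N = \wh\N \) is the natural numbers object, quantifiers over it are countable meets and joins, the type \( C \) is interpreted by \( \wh C \), and
\[
  X^\N(U) = X(U)^\N, \qquad X^C(U) = X(U \times C).
\]

\begin{lem}\label{lem:sheaves}
  Let \( X \in \cD(\cS) \) and \( U \in \bB \).
  \begin{enumerate}[(a)]
  \item \( B \mapsto \wh B \) is a bijection from the Borel subsets of \( U \) to the decidable subsheaves of \( \wh U \).
    It takes complements, countable unions and countable intersections to complements, joins and meets in \( \Sub(\wh U) \).
  \item \( U \Vdash \exists x{:}X.\ \chi(x) \) iff there are a covering map \( V \to U \) and \( x \in X(V) \) with \( V \Vdash \chi(x) \).
  \item The canonical map \( \Delta(X(1)) \to X \) is a monomorphism, and the canonical map \( \varepsilon_X \colon \Delta(X(C)) \times \wh C \to X \) is an epimorphism.
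  \item \( \cD(\cS) \) is a Henkin topos, and \( \cD(\cS)_\nn \simeq \cS \).
  \end{enumerate}
\end{lem}
\noindent
Over \( \Set \), most of this is in \cite[\S3]{HLS}.
\begin{proof}
  (a) Decidable subsheaves correspond to maps to \( 1+1 = \wh 2 \).
  Meets are computed pointwise, and \( \bigcup_n B_n \) is covered by the \( B_n \).

  (b) Choose witnesses on the members of a countable covering family and glue them over its disjoint union by (S1).

  (c) A function \( U \to X(1) \) is recovered from its image in \( X(U) \) by restricting to points.
  If \( U \) is non-empty, it is a retract of \( C \), so each element of \( X(U) \) is a restriction of an element of \( X(C) \).

  (d) A non-initial sheaf has a section over a non-empty object, and hence over \( 1 \).
  The left exact functor \( X \mapsto X(1) \) has the fully faithful right adjoint \( I \mapsto (U \mapsto I^U) \), so it exhibits \( \cS \) as a subtopos.
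  By Lemma~\ref{lem:points}(b), the monomorphisms it inverts are the \( \nn \)-dense ones, and these determine the subtopos.
\end{proof}

By induction on types, the sheaf interpreting a type is definable in \( \HOAc \): the sections of \( \pow(A) \) over \( U \) are the subsheaves of \( \wh U \times A \).
Writing out the forcing clauses therefore assigns to each sentence \( \varphi \) a sentence \( \varphi^\cD \), independent of \( \cS \), such that
\[
  \cS \vDash \varphi^\cD \quad\text{iff}\quad \cD(\cS) \vDash \varphi.
\]

\section{The theory of the Borel topos}
We treat both topoi together.
Let \( T_\cE = \BM \).
Let \( T_{\cE^\inc} \) be the result of replacing \ax{MP} and \ax{LC} in \( \BM \) by the following schema.
\begin{enumerate}[leftmargin=4.5em]
\item[\ax{AC\(_C\)}] For \( R \subset C \times A \): if \( \forall t \exists x\, R(t,x) \), then there is \( f \colon C \to A \) with \( \forall t\, R(t,f(t)) \).
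\end{enumerate}
This implies \ax{LC}, with \( p \) the identity.

\subsection{Soundness}
\begin{propn}\label{propn:soundness}
  If \( \cS \) is a Henkin model of \( \HOAc \), then \( \cD(\cS) \) is a Henkin model of \( T_\cD \).
\end{propn}
\begin{proof}
  It is a Henkin topos by Lemma~\ref{lem:sheaves}(d), and so satisfies \ax{Dec}.
  Let \( A \) be any sheaf.

  \ax{Myo}.
  We recall the argument of \cite[\S4.3]{HLS}, which applies to both topologies.
  The decidable subsets of \( C \) at stage \( U \) are the Borel subsets of \( U \times C \).
  By Lemma~\ref{lem:sheaves}(a), they are closed under the internal complement, countable union and countable intersection.
  Basic opens are decidable, so all Borel sets are.
  Conversely, the Borel \( B \subset U \times C \) for which \( U \) forces ``\( B \) is Borel'' form a \( \sigma \)-algebra.
  It contains \( U' \times O \) for \( U' \subset U \) Borel and \( O \) basic open, since this set is a basic open at stage \( U' \) and is empty at stage \( U \setminus U' \).
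  Such rectangles generate the Borel subsets of \( U \times C \).

  \ax{CC}.
  Suppose \( U \Vdash \forall n \exists x\, R(n,x) \).
  For each \( n \), choose a covering map \( V_n \to U \) and \( x_n \in A(V_n) \) with \( V_n \Vdash R(n,x_n) \).
  By countable choice, the fibre product \( V \to U \) of all the \( V_n \) is a covering map.
  The restrictions of the \( x_n \) to \( V \) form the required element of \( A^\N(V) \).

  \ax{MP}, for \( \cD = \cE \).
  Let \( B \subset U \times C \) be Borel, with \( U \Vdash \nn\exists t\,(t \in B) \).
  Restricting to the points of \( U \), we see that the projection \( B \to U \) is surjective.
  It is thus a covering map, and the other projection \( B \to C \) is a witness.

  \ax{LC} and \ax{AC\(_C\)}.
  Suppose \( U \Vdash \forall t \exists x\, R(t,x) \).
  There are a covering map \( W \to U \times C \), with second component \( t \), and \( x \in A(W) \) such that \( W \Vdash R(t,x) \).
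  If \( \cD = \cE^\inc \), restricting \( x \) along a section gives a choice function in \( A(U \times C) = A^C(U) \).

  Let \( \cD = \cE \).
  Replacing \( W \) by the graph of the covering map, we may assume that \( W \subset U \times C \times C \) and that this map is the projection to the first two factors.
  The projection \( W \to U \) is also a covering map.
  After pulling all the data back along it, we may assume that it has a Borel section \( w \).
  Define \( r \colon U \times C^2 \to W \) to be the identity on \( W \), and \( r(u,z) = w(u) \) elsewhere.
  This is a map over \( U \).
  Identify \( C^2 \) with \( C \), and put \( p = t \circ r \in C^C(U) \) and \( f = r^*x \in A^C(U) \).
  Then \( U \Vdash \forall z\, R(p(z),f(z)) \).
  Moreover \( U \) forces that \( p \) is surjective, because \( (u,z) \mapsto (u,p(u,z)) \) is a covering map of \( U \times C \).

  \ax{DNS}.
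  The formula is stable, so by Lemma~\ref{lem:points}(b) we need only consider subsheaves \( P \) of \( \Delta\N \).
  If \( P \) is dense, it contains all the points, and is therefore all of \( \Delta\N \).

  \ax{Test}.
  If \( Y,Z \) are subsheaves of \( A \) with \( Y(C) \subset Z(C) \), then \( Y \le Z \), since \( \varepsilon_Y \) is an epimorphism.
  Now use Lemma~\ref{lem:points}(c).

  \ax{Thin}.
  The subsheaf \( L = \Delta(A(1)) \) of \( A \) contains all points, so it is dense.
  An element \( f \in L^C(U) \) is a function on \( U \times C \) with countably many fibres, all Borel.
  Numbering the fibres gives the required \( \nu \in \N^C(U) \).
\end{proof}

\begin{rmk}\label{rmk:lpo}
  The set \( \{t \in C \mid \exists n.\ t(n) = 1\} \) is Borel, so \ax{Myo} implies that it is decidable.
  This is the limited principle of omniscience \ax{LPO}.
  It implies that equality on \( C \) is decidable.
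  It also implies Markov's principle for decidable subsets of \( \N \), which therefore holds in \( \cE^\inc \).
\end{rmk}

\subsection{Recognizing the Borel topos}\label{subsec:recognition}
The main step towards completeness is that the models just constructed are the only ones.

\begin{thm}\label{thm:recognition}
  Let \( \cF \) be a Henkin model of \( T_\cD \).
  Then \( \cS = \cF_\nn \) is a Henkin model of \( \HOAc \), and \( \cF \simeq \cD(\cS) \).
\end{thm}

We fix \( \cF \) and \( \cS \) for this subsection and follow the conventions stated after Lemma~\ref{lem:underlying}.
We first locate the site \( \bB \) of \( \cS \) inside \( \cF \).

\begin{lem}\label{lem:sequences}
  For each \( X \in \cF \), the map \( \abs{X^\N} \to \abs{X}^{\abs{\N}} \) is bijective.
  Moreover, \( \cS \) satisfies countable choice.
\end{lem}
\begin{proof}
  By \ax{DNS} and Lemma~\ref{lem:points},
  \begin{equation}\label{eq:omega}
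    \text{a subobject of \( \N \) containing all points is equal to \( \N \).}
  \end{equation}
  Applied to equalizers, this gives injectivity.
  Any total relation from \( \abs{\N} \) to \( \abs{X} \) in \( \cS \) is \( \abs{R} \) for a subobject \( R \) of \( \N \times X \).
  By \eqref{eq:omega}, \( \cF \vDash \forall n \exists x\, R(n,x) \).
  By \ax{CC}, there is a morphism \( f \colon \N \to X \) whose graph is contained in \( R \), and then \( \abs{f} \) is a choice function for \( \abs{R} \).
  This proves both surjectivity and countable choice.
\end{proof}

So \( \cS \) is a Henkin model of \( \HOAc \), and \( \abs{C} \) is its Cantor space.
We write \( \N \) and \( C \) also for \( \abs{\N} \) and \( \abs{C} \).
Let \( \fD \cong 2^C \) be the object of decidable subsets of \( C \) in \( \cF \).

\begin{lem}\label{lem:site}
  The map \( D \mapsto \abs{D} \) is a bijection from the decidable subobjects of \( C \) in \( \cF \) to the Borel subsets of \( C \) in \( \cS \).
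  Its inverse \( U \mapsto \wt U \) extends to a fully faithful functor which preserves finite limits: the morphisms \( \wt U \to \wt V \) correspond, by \( f \mapsto \abs{f} \), to the Borel maps \( U \to V \).
\end{lem}
\begin{proof}
  The map \( D \mapsto \abs{D} \) is a function \( \abs{\fD} \to \pow(C) \) of \( \cS \), and is injective by Lemma~\ref{lem:points}(b).
  By \ax{Myo}, the operations of complement, union and intersection restrict to morphisms \( \fD \to \fD \) and \( \fD^\N \to \fD \).
  By Lemma~\ref{lem:points}, \( D \mapsto \abs{D} \) takes the basic open defined by points \( n,s \) to the basic open of \( \cS \) defined by \( n,s \), and it preserves complements.
  By the same lemma, for each morphism \( (D_n) \colon \N \to \fD \),
  \[
    \textstyle\abs{\bigcup_n D_n} = \bigcup_n \abs{D_n}, \qquad \abs{\bigcap_n D_n} = \bigcap_n \abs{D_n}.
  \]
  Every sequence in \( \abs{\fD} \) comes from such a morphism, by Lemma~\ref{lem:sequences}.
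  So the image of our map is a \( \sigma \)-algebra, and contains all Borel sets.

  Conversely, let \( Q \) be the stable subobject of \( \fD \) whose points are the \( D \) with \( \abs{D} \) Borel.
  The formula
  \[
    \textstyle(\forall n.\ D_n \in Q) \to \bigcup_n D_n \in Q
  \]
  in the variable \( (D_n){:}\fD^\N \) is stable and holds at every point.
  So its universal closure holds in \( \cF \).
  In the same way, \( Q \) is internally closed under intersections and complements and contains the basic opens.
  Thus \( \cF \) satisfies ``every Borel set is in \( Q \)'', and \( Q = \fD \) by \ax{Myo}.

  A morphism \( \wt U \to C \) is the same as a morphism \( \N \to 2^{\wt U} \).
  By Lemma~\ref{lem:sequences} and the above, this is the same as a sequence of Borel subsets of \( U \), that is, a Borel map \( U \to C \).
  The morphism factors through \( \wt V \) iff it does so on points, by Lemma~\ref{lem:points}(b).
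  Finally, equality on \( C \) is decidable and \( C^2 \cong C \).
  So the decidable subobjects of \( C \) are closed in \( \cF \), up to isomorphism, under finite limits.
\end{proof}

\begin{lem}\label{lem:covers}
  \leavevmode
  \begin{enumerate}[(a)]
  \item A Borel map \( p \colon V \to U \) is a covering map iff \( \wt p \) is an epimorphism.
  \item Given an epimorphism \( e \colon X \to Y \) and a morphism \( y \colon \wt U \to Y \) in \( \cF \), there are a covering map \( p \colon V \to U \) and a morphism \( x \colon \wt V \to X \) with \( e x = y \wt p \).
  \end{enumerate}
\end{lem}
\begin{proof}
  Both claims are trivial if \( U \) is empty, so fix a Borel retraction \( r \colon C \to U \).

  (a) Let \( \cD = \cE \).
  An epimorphism is surjective on points, by Lemma~\ref{lem:points}(a).
  If \( p \) is surjective, then \( \cF \vDash \forall u{:}\wt U.\ \nn\exists v{:}\wt V.\ \wt p(v) = u \).
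  The fibres of \( \wt p \) are internally decidable subsets of \( C \), so \ax{MP} removes the double negation.
  Now let \( \cD = \cE^\inc \).
  If \( p \) has a Borel section, then \( \wt p \) is a split epimorphism.
  If \( \wt p \) is an epimorphism, \ax{AC\(_C\)} gives \( f \colon C \to \wt V \) with \( \wt p f = \wt r \), and \( \abs{f} \) restricts to a Borel section of \( p \).

  (b) Apply \ax{LC} to the relation \( e(x) = y(\wt r(t)) \).
  We get an epimorphism \( q \colon C \to C \) and a morphism \( x \colon C \to X \) with \( e x = y \wt r q \).
  By (a), \( p = r \circ \abs{q} \) is a covering map.
\end{proof}

For \( X \in \cF \), define a presheaf \( \Phi X \) on \( \bB \) by
\[
  \Phi X(U) = \cF(\wt U, X).
\]
This is a presheaf \emph{in} \( \cS \).
Indeed, the decidable subsets of \( C \) and the maps between them form an internal category of \( \cF \).
It acts on the object \( \Par(X) \) of partial maps from \( C \) to \( X \) with decidable domain.
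The left exact functor \( \abs{-} \) takes this category to \( \bB \), by Lemma~\ref{lem:site}, and takes \( \Par(X) \) to \( \Phi X \).

\begin{lem}\label{lem:phi}
  Each \( \Phi X \) is a sheaf.
  The functor \( \Phi \colon \cF \to \cD(\cS) \) preserves finite limits and epimorphisms, and \( \Phi C = \wh C \).
  If \( L \) is thin, the canonical map \( \Delta\abs{L} \to \Phi L \) is an isomorphism.
\end{lem}
\begin{proof}
  We check (S1).
  The set \( \Phi X(\emptyset) \) is a singleton, so we may pad with empty sets and consider a partition \( (U_n)_{n \in \N} \) of \( U \).
  By Lemma~\ref{lem:sequences}, a sequence of elements \( f_n \in \Phi X(U_n) \) comes from a morphism \( \N \to \Par(X) \).
  Internally, the domains of the \( f_n \) are pairwise disjoint, since this is a stable statement which holds at points.
  Their union is decidable and has the same points as \( \wt U \), so it is \( \wt U \).
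  Hence the internal union of the \( f_n \) is a morphism \( f \colon \wt U \to X \) extending them all.
  If \( g \) is another, apply \eqref{eq:omega} to \( \{n \mid g \text{ extends } f_n\} \) to get \( g = f \).

  Condition (S2) follows from Lemmas~\ref{lem:site} and~\ref{lem:covers}(a), since an epimorphism in a topos is the coequalizer of its kernel pair.
  Preservation of finite limits is clear, and preservation of epimorphisms is Lemma~\ref{lem:covers}(b).
  Lemma~\ref{lem:site} gives \( \Phi C = \wh C \).

  The map \( \Delta\abs{L} \to \Phi L \) is monic by Lemma~\ref{lem:sheaves}(c).
  Let \( f \colon \wt U \to L \), with \( U \) non-empty.
  Extend \( f \) to \( C \) using a retraction, and let \( \nu \colon C \to \N \) be given by thinness.
  The sets \( U_n = \{t \in U \mid \nu(t) = n\} \) form a Borel partition of \( U \), by Lemma~\ref{lem:site}.
  If \( t \in U_n \), the restriction of \( f \) to \( \wt{U_n} \) is the constant morphism with value \( f(t) \).
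  So \( f \) comes from \( \Delta\abs{L}(U) \).
\end{proof}

\begin{lem}\label{lem:subobjects}
  For each \( X \in \cF \), the map \( \Phi \colon \Sub(X) \to \Sub(\Phi X) \) is an order isomorphism.
\end{lem}
\begin{proof}
  If \( \Phi Y \le \Phi Z \), then \( Y \le Z \) by \ax{Test} and Lemma~\ref{lem:points}(c).

  Let \( R \) be a subsheaf of \( \Phi X \).
  Then \( R(C) \) is a subset of \( \abs{X^C} \) in \( \cS \), so it is \( \abs{W} \) for a subobject \( W \) of \( X^C \).
  By \ax{Thin}, \( W \) has a thin dense subobject \( L \).
  Density gives \( \abs{L} = R(C) \).
  By Lemma~\ref{lem:phi}, \( \Phi \) takes the evaluation morphism \( L \times C \to X \) to the composite
  \[
    \Delta(R(C)) \times \wh C \xrightarrow{\ \varepsilon_R\ } R \hookrightarrow \Phi X.
  \]
  The image of this composite is \( R \), and \( \Phi \) preserves images.
  So \( R = \Phi Y \), where \( Y \) is the image of \( L \times C \to X \).
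\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:recognition}]
  We show that \( \Phi \) is an equivalence.
  It is faithful, since it preserves equalizers and is injective on subobjects.
  In particular it reflects monomorphisms, and hence isomorphisms, by Lemma~\ref{lem:subobjects}.

  Given \( h \colon \Phi X \to \Phi Y \), the graph of \( h \) is \( \Phi G \) for a subobject \( G \) of \( X \times Y \).
  The projection \( G \to X \) is inverted by \( \Phi \), and so is invertible.
  Thus \( G \) is the graph of a morphism \( f \) with \( \Phi f = h \), and \( \Phi \) is full.

  Finally, let \( H \in \cD(\cS) \).
  The set \( H(C) \) is an object of \( \cS \), and so of \( \cF \); let \( L \) be a thin dense subobject of it.
  Then \( \varepsilon_H \) is an epimorphism \( \Phi(L \times C) \to H \).
  By Lemma~\ref{lem:subobjects}, its kernel pair is \( \Phi K \) for an equivalence relation \( K \) on \( L \times C \).
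  Since \( \Phi \) preserves epimorphisms and kernel pairs, \( H \cong \Phi((L \times C)/K) \).
\end{proof}

\begin{cor}\label{cor:unique}
  A Grothendieck topos is equivalent to \( \cD(\Set) \) iff it is a Henkin model of \( T_\cD \).
\end{cor}
\begin{proof}
  If \( \cF \) is such a model, then \( \cF_\nn \) is a well-pointed Grothendieck topos.
  Each of its objects is the coproduct of its points, so it is equivalent to \( \Set \), and Theorem~\ref{thm:recognition} applies.
  The converse is Proposition~\ref{propn:soundness}.
\end{proof}

\subsection{Completeness}
\begin{thm}\label{thm:completeness}
  Let \( \varphi \) and \( \psi \) be sentences of higher-order arithmetic, and \( \Sigma \) a set of such sentences.
  \begin{enumerate}[(i)]
  \item \( T_\cD + \Sigma^\nn \vdash \varphi \) iff \( \HOAc + \Sigma \vdash \varphi^\cD \).
  \item \( T_\cD \vdash \varphi \leftrightarrow (\varphi^\cD)^\nn \) and \( \HOAc \vdash \psi \leftrightarrow (\psi^\nn)^\cD \).
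  \item \( \cD(\Set) \vDash \varphi \) iff \( T_\cD \vdash \chi^\nn \to \varphi \) for some sentence \( \chi \) true in \( \Set \).
  \end{enumerate}
\end{thm}
\begin{proof}
  Both \( T_\cD \) and \( \HOAc \) contain \ax{Dec}.
  So by Lemma~\ref{lem:henkin}, a sentence is provable in an extension of either theory as soon as it holds in all Henkin models of that extension.

  (i) Suppose \( T_\cD + \Sigma^\nn \vdash \varphi \), and let \( \cS \) be a Henkin model of \( \HOAc + \Sigma \).
  By Proposition~\ref{propn:soundness} and Lemma~\ref{lem:sheaves}(d), \( \cD(\cS) \) satisfies \( T_\cD + \Sigma^\nn \), and hence \( \varphi \).
  So \( \cS \vDash \varphi^\cD \).
  Conversely, suppose \( \HOAc + \Sigma \vdash \varphi^\cD \), and let \( \cF \) be a Henkin model of \( T_\cD + \Sigma^\nn \).
  By Theorem~\ref{thm:recognition}, \( \cF_\nn \) satisfies \( \HOAc + \Sigma \), and hence \( \varphi^\cD \).
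  So \( \cF \simeq \cD(\cF_\nn) \) satisfies \( \varphi \).

  (ii) These equivalences hold in all Henkin models, because \( \cF \simeq \cD(\cF_\nn) \) and \( \cS \simeq \cD(\cS)_\nn \).

  (iii) If \( \varphi \) holds, take \( \chi = \varphi^\cD \) and use (ii).
  The converse follows from Proposition~\ref{propn:soundness} and Lemma~\ref{lem:sheaves}(d).
\end{proof}

This proves Theorem~\ref{thm:A}.

\section{Borel mathematics and third-order arithmetic}\label{sec:third-order}
As in \cite[\S4.1]{HLS}, third-order arithmetic has the five sorts \( \N \), \( \cN \), \( \cN^\N \), \( \N^\cN \) and \( \cN^\cN \), with symbols for zero, successor and evaluation.
For convenience we include the definable operations \( + \) and \( \times \).
We call the last two sorts \emph{third-order}.
The \defword{Borel interpretation} \( \varphi^\Bor \) of \( \varphi \) lets variables of these two sorts range over Borel maps.
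The \defword{Kuroda translation} \( \varphi^\Ku \) inserts \( \nn \) in front of \( \varphi \) and after each universal quantifier.

The points of the five sorts in a Henkin topos \( \cF \) form a classical structure \( M(\cF) \).
By Lemma~\ref{lem:points} and induction on \( \varphi \),
\begin{equation}\label{eq:kuroda}
  \cF \vDash \varphi^\Ku \quad\text{iff}\quad M(\cF) \vDash \varphi.
\end{equation}
By the Yoneda lemma, \( M(\cD(\cS)) \) is the Borel interpretation computed in \( \cS \).
This is essentially the proof of \cite[Theorem~A]{HLS}.
It shows that \( \HOAc \vdash (\varphi^\Ku)^\cE \leftrightarrow \varphi^\Bor \), so Theorem~\ref{thm:completeness}(i) gives Theorem~\ref{thm:B}(i):

\begin{cor}
  For each third-order sentence \( \varphi \), we have \( \BM \vdash \varphi^\Ku \) iff \( \HOAc \vdash \varphi^\Bor \).
\end{cor}

\subsection{Every sentence is equivalent to a Kuroda translation}
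Let \( G = \cN^\cN \).
Let \( \sigma \) be the conjunction of four sentences: \ax{LPO}, \ax{MP}, and the instances of \ax{LC} and \ax{Test} with \( A = G \).
It is a theorem of \( \BM \).

\begin{thm}\label{thm:elimination}
  There is a computable map \( \varphi \mapsto \varphi^* \) on third-order sentences such that
  \[
    \HOA + \sigma \vdash \nn\varphi \leftrightarrow (\varphi^*)^\Ku.
  \]
\end{thm}
\begin{proof}
  Let \( \cF \) be a Henkin topos satisfying \( \sigma \).
  Each finite product of sorts embeds in \( G \), so \ax{LC} and \ax{Test} hold for such products and their subobjects.
  We may assume that \( \varphi \) has no disjunctions, by writing \( \chi \vee \theta \) as \( \exists n\,((n = 0 \to \chi) \wedge (n \ne 0 \to \theta)) \).

  Given a formula \( \chi(\vec x) \) and a tuple \( \vec a \) of morphisms from \( C \) to the sorts of \( \vec x \), let \( \chi[\vec a] \) mean that \( \cF \vDash \forall t{:}C.\ \chi(\vec a(t)) \).
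  Below, \( g \) and \( p \) range over morphisms \( C \to C \), and \( b \) over morphisms from \( C \) to the sort \( B \) of \( y \).
  We claim:
  \begin{enumerate}
  \item \( \bot[\vec a] \) is false, and for atomic \( \chi \), \( \chi[\vec a] \) iff \( M(\cF) \vDash \chi(\vec a(t)) \) for all points \( t \);
  \item \( (\chi \wedge \theta)[\vec a] \) iff \( \chi[\vec a] \) and \( \theta[\vec a] \);
  \item \( (\chi \to \theta)[\vec a] \) iff for all \( g \), \( \chi[\vec a g] \) implies \( \theta[\vec a g] \);
  \item \( (\forall y\,\chi)[\vec a] \) iff \( \chi[\vec a g, b] \) for all \( g \) and \( b \);
  \item \( (\exists y\,\chi)[\vec a] \) iff \( \chi[\vec a p, b] \) for some \( b \) and some \( p \) which is surjective on points.
  \end{enumerate}
  Clause (1) holds because equality is stable in each sort, and (2) is clear.
  Clauses (3) and (4) are Lemma~\ref{lem:points}(c), for subobjects of \( C \) and of \( C \times B \) respectively.
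  In (5), the forward direction is \ax{LC}.
  For the converse, \( p \) is an epimorphism by \ax{LPO} and \ax{MP}, as in Lemma~\ref{lem:covers}(a).

  For \( B \) a sort or \( B = C \), there is an explicit retraction \( G \to B^C \), built from an arithmetical pairing function, the retraction \( x \mapsto (\min(x(n),1))_n \) of \( \cN \) onto \( C \), and evaluation at zero.
  So every morphism \( C \to B \) is coded by a point of \( G \).
  Such morphisms are determined by their values on points, since equality on \( B \) is stable.
  Therefore composition, surjectivity on points, and the condition in (1) are expressed, in terms of codes, by fixed formulas evaluated in \( M(\cF) \).

  Unwinding (1)--(5) now produces a third-order sentence \( \varphi^* \), independent of \( \cF \), such that \( \cF \vDash \varphi \) iff \( M(\cF) \vDash \varphi^* \).
  By \eqref{eq:kuroda} and Lemma~\ref{lem:henkin}, \( \HOA + \sigma \vdash \nn(\varphi \leftrightarrow (\varphi^*)^\Ku) \).
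  The theorem follows, as \( (\varphi^*)^\Ku \) is stable.
\end{proof}

If \( \cE \vDash \varphi \), then \( (\varphi^*)^\Bor \) is true by \eqref{eq:kuroda}, and \( \varphi \) follows from \( \sigma \), \( \varphi \vee \neg\varphi \) and \( (\varphi^*)^\Ku \).
Conversely, \( \sigma \), \ax{Dec} and the Kuroda translations of Borel truths all hold in \( \cE \).
This proves Theorem~\ref{thm:B}(ii).

\subsection{When no translation is needed}
A formula is \defword{arithmetical} if all its quantifiers range over \( \N \) and it contains no equations between terms of third-order sort.
Its free variables may have any sorts.

\begin{thm}\label{thm:sigma3}
  If \( \varphi \) is \( \Sigma_3 \), then \( \BM \vdash \varphi \leftrightarrow \varphi^\Ku \).
  In particular, \( \varphi^\Bor \) is true iff \( \cE \vDash \varphi \).
\end{thm}
\begin{proof}
  By \eqref{eq:kuroda}, Lemma~\ref{lem:henkin} and Theorem~\ref{thm:recognition}, it suffices to show that \( \cE(\cS) \vDash \varphi \) iff \( \cS \vDash \varphi^\Bor \), for each Henkin model \( \cS \) of \( \HOAc \).
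  We work in \( \cS \).
  Write \( \varphi \) as \( \exists \vec a\, \forall \vec b\, \exists \vec c\ \theta \), with \( \theta \) arithmetical.

  Parameters at stage \( U \) are Borel families indexed by \( U \).
  For an arithmetical formula with such parameters, the set \( B \) of \( u \in U \) at which it is true is Borel, and the subsheaf of \( \wh U \) which it defines is \( \wh B \).
  This follows by induction from Lemma~\ref{lem:sheaves}(a).
  In particular, if \( \cE(\cS) \vDash \varphi \), then instantiating the quantifiers at points gives \( \varphi^\Bor \).

  Conversely, let \( \vec a \) witness \( \varphi^\Bor \).
  Call a function on \( \cN \) \emph{simple} if it is given by a sequence of pairs \( (x_n,y_n) \) as follows: it sends \( x \) to \( y_n \) for the least \( n \) with \( x = x_n \), and to zero if there is no such \( n \).
  The tuples \( \vec c \) whose third-order entries are simple form a Borel family \( (\vec c_d)_{d \in P} \), for some \( P \in \bB \).

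  Suppose \( \theta(\vec a,\vec b,\vec c) \) holds.
  As the number variables vary, the terms of sort \( \cN \) in \( \theta \) take only countably many values.
  Replace each third-order entry of \( \vec c \) by a simple function agreeing with it on these values.
  By induction on terms, this does not change the value of any term in \( \theta \) of sort \( \N \), \( \cN \) or \( \cN^\N \).
  So \( \theta(\vec a,\vec b,\vec c_d) \) holds for some \( d \in P \).

  Now let \( (\vec b_u)_{u \in U} \) be any tuple at stage \( U \).
  The set
  \[
    W = \{(u,d) \in U \times P \mid \theta(\vec a,\vec b_u,\vec c_d)\}
  \]
  is Borel and forces \( \theta(\vec a,\vec b_u,\vec c_d) \).
  We have just seen that \( W \to U \) is surjective.
  Hence \( U \Vdash \exists \vec c\ \theta \), as required.
\end{proof}

For example, Marks's theorem \cite{Mar} that there is an acyclic \( d \)-regular Borel graph with no Borel \( d \)-colouring can be written in \( \Sigma_3 \) form, and in that form it holds in \( \cE \) as it stands.
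The following completes the proof of Theorem~\ref{thm:B}.

\begin{propn}
  There is a \( \Pi_3 \) sentence \( \pi \) such that \( \pi^\Bor \) is true and \( \HOA \vdash \neg\pi \).
\end{propn}
\begin{proof}
  For \( x,y{:}\cN \), let \( \theta(x,y) \) be an arithmetical formula saying that \( x \) vanishes on the codes of all finite initial segments of \( y \).
  The set \( I = \{x \mid \exists y\,\theta(x,y)\} \) is not Borel, since the set of ill-founded trees reduces to it continuously \cite[Theorem~27.1]{Kec}.
  With \( F{:}\N^\cN \), let \( \pi \) be
  \[
    \begin{split}
      \forall x, F\ \exists y, x', y'\ \forall z.\ \ &\big(\theta(x,y) \vee \neg\theta(x,z)\big) \wedge{} \\
      &\big((F(x') = 0 \wedge \theta(x',y')) \vee (F(x') \ne 0 \wedge \neg\theta(x',z))\big).
    \end{split}
  \]
  To verify \( \pi^\Bor \), choose \( x' \) in the symmetric difference of \( I \) and the Borel set \( \{F \ne 0\} \).
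  Let \( y \) and \( y' \) witness \( x \in I \) and \( x' \in I \) respectively, whenever these hold.

  Now assume \( \pi \) and reason in \( \HOA \).
  Given \( x \), obtain \( y \) from \( \pi \), using any \( F \).
  Taking \( z = y \), we see that either \( \theta(x,y) \) or \( \neg\theta(x,y) \), and in the latter case \( \forall z\,\neg\theta(x,z) \).
  So \( I \) is decidable, and has a characteristic function \( F \).
  Obtain \( x' \) and \( y' \) from \( \pi \) for this \( F \).
  If \( F(x') = 0 \), the second conjunct gives \( \theta(x',y') \), so \( F(x') = 1 \), a contradiction.
  If \( F(x') = 1 \), there is \( z \) with \( \theta(x',z) \), and the second conjunct fails at \( z \).
\end{proof}

\appendix
\section{Three axioms which cannot be dropped}\label{sec:independence}
In this appendix we work in ZFC.

\begin{propn}
  None of \ax{MP}, \ax{Test} and \ax{Dec} follows from the other seven axioms of \( \BM \) together with all sentences \( \psi^\nn \) with \( \psi \) true.
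\end{propn}

\begin{proof}[Proof for \ax{MP}]
  By Proposition~\ref{propn:soundness}, \( \cE^\inc \) satisfies all the other axioms, and its double-negation subtopos is \( \Set \).
  There is a Borel set \( B \subset U \times C \) whose projection to \( U \) is surjective but has no Borel section \cite[Exercise~18.17]{Kec}.
  In \( \cE^\inc \), the stage \( U \) forces \( \nn\exists t\,(t \in B) \).
  By Lemma~\ref{lem:sheaves}(b), it does not force \( \exists t\,(t \in B) \).
\end{proof}

\begin{proof}[Proof for \ax{Test}]
  Let \( \mathfrak{c} = 2^{\aleph_0} \).
  Enlarge \( \bB \) to the category of measurable subsets of the spaces \( 2^J \), for \( J \) of cardinality at most \( \mathfrak{c} \), with the product \( \sigma \)-algebra and measurable maps.
  Take as covering maps those isomorphic to a surjective projection \( W \to U \) with \( W \subset U \times C \) measurable.
  They are closed under pullback, composition, countable disjoint unions, and countable fibre products over \( U \).
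  Let \( \cF \) be the topos of sheaves for the topology generated by these maps and the countable measurable partitions.
  Its objects are again described by (S1) and (S2).

  The analogue of \eqref{eq:suslin} holds for covering maps.
  Indeed, if \( B \subset U \) has measurable preimage in \( W \), then \( U \), \( W \) and this preimage depend on only countably many coordinates, and Suslin's theorem applies in those coordinates.
  So the representables and the presheaves \( \Delta I \) are sheaves.
  The proofs of Lemma~\ref{lem:sheaves} and Proposition~\ref{propn:soundness} now go through with ``measurable'' in place of ``Borel'', apart from the claim about \( \varepsilon_X \) and the axiom \ax{Test}.
  These were the only steps which used that objects are retracts of \( C \).
  In particular, \( \cF \) is a Henkin topos with \( \cF_\nn \simeq \Set \).

  Let \( K = 2^{\mathfrak{c}} \), and let \( P \subset \wh K \) consist of the maps whose range has cardinality at most \( \mathfrak{c} \).
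  This is a proper subsheaf.
  Let \( Y \subset \Omega \) be the image of its characteristic map \( \wh K \to \Omega \), and let \( Z = \{\top\} \).
  Then \( Y \not\le Z \).
  However, any morphism \( C \to Y \) lifts to \( \wh K \) after composition with a covering map \( W \to C \).
  Since \( W \subset C^2 \), the lift lies in \( P \), so the morphism factors through \( Z \).
  By Lemma~\ref{lem:points}(c), \ax{Test} fails for the type \( \Omega \).
\end{proof}

\begin{proof}[Proof for \ax{Dec}]
  Let \( \cF \) be the topos of arrows \( X_0 \to X_1 \) in \( \cE \).
  It has a site with stages \( (U,i) \), for \( U \in \bB \) and \( i \in \{0,1\} \).
  The sections over \( (U,i) \) are \( X_i(U) \), and covers are taken separately at each level \( i \).
  The subterminal objects are \( 0 < u < 1 \), where \( u \) is the arrow \( 0 \to 1 \).
  We have \( \nn u = 1 \) and \( \cF/u \simeq \cE \).
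  Hence every stable sentence true in \( \cE \) holds in \( \cF \).
  This covers \ax{DNS}, \ax{Test}, and \( \psi^\nn \) for all true \( \psi \).

  The types \( \N \) and \( C \) are interpreted by identity arrows, so \( X^\N(U,i) = X_i(U)^\N \) and \( X^C(U,i) = X_i(U \times C) \).
  The proofs of \ax{Myo}, \ax{CC}, \ax{MP} and \ax{LC} in Proposition~\ref{propn:soundness} therefore apply at each stage \( (U,i) \).
  For \ax{Thin}, let \( L \subset A \) be the arrow \( 0 \to \Delta(A_1(1)) \).
  It is dense because it is dense over \( u \).
  It is thin because it is thin over \( u \), and \( L^C \) has no sections over \( (U,0) \) for \( U \) non-empty.

  If \ax{Dec} followed from these axioms, then by Theorem~\ref{thm:A}, \( \cF \) would satisfy every sentence true in \( \cE \).
  Consider the sentence
  \[
    \forall p{:}\Omega.\ \nn p \to \exists q{:}\Omega.\ \big((\neg q \vee \nn q) \to p\big).
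  \]
  It fails in \( \cF \) at \( p = u \).
  Indeed, a witness at a non-empty stage \( (V,0) \) restricts to the terminal stage \( (1,0) \), and there \( \neg q \vee \nn q = 1 \) for each of the three values of \( q \).

  But the sentence holds in \( \cE \).
  Let \( p \) be a dense subsheaf of \( \wh U \).
  It contains all points, and so by (S1) all Borel maps with countable range.
  Let \( B \subset C \) be a Bernstein set, so that neither \( B \) nor its complement contains a non-empty perfect set.
  Let \( q \subset \wh U \) consist of the maps with range in \( B \).
  Then \( \neg q \) consists of the maps with range disjoint from \( B \), and \( \nn q = q \).
  By the perfect set theorem for analytic sets \cite[Theorem~29.1]{Kec}, maps of either kind have countable range.
  Hence \( \neg q \vee \nn q \le p \).
\end{proof}

\end{document}
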